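# A short proof of the log log law for near-critical avalanches

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lam and Nolin proved that about $\log\log N/\log(96/5)$ frozen clusters surround the origin in planar volume-frozen percolation. They also proved that about $\log\log(1/\zeta)/\log(96/41)$ burnt clusters surround it in the forest fire without recovery. We give one short proof of both theorems, using only classical estimates for Bernoulli percolation. It needs no percolation with impurities, no stopping sets and no propagation of a separation of scales.

## 1. Introduction

### The theorem

Give the sites of the triangular lattice $\mathbb T$ independent exponential birth times of mean 1. A site is *$t$-open* if it is born by time $t$, and *$t$-closed* otherwise. This is Bernoulli percolation, critical at $t_c=\log 2$. We consider two processes on a set $G\subseteq\mathbb T$, started with all sites vacant.

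* **Frozen percolation (FP).** An occupied cluster is *frozen* once it has at least $N$ sites. A site becomes occupied at its birth, unless it is adjacent to a frozen cluster. In that case it is *blocked* and stays vacant forever.
* **Forest fire without recovery (FF).** A site becomes occupied at its birth. Each site of $\mathbb T$ receives *sparks* according to an independent Poisson process of rate $\zeta$. A spark at an occupied site *burns* its occupied cluster, permanently. Other sparks have no effect.

A *dead cluster* is a frozen cluster, or the set burnt by one spark. Dead clusters are disjoint, and a cluster that dies by time $t$ is $t$-open. The *island* of a dead cluster $\mathcal C$ is the component of $0$ in $\mathbb T\setminus\mathcal C$, taken to be empty if $0\in\mathcal C$. The cluster *surrounds* $0$ if its island is finite.

Let $\pi_1,\pi_4$ be the critical one-arm and four-arm probabilities. Let $m=m(N)$ or $m=m(\zeta)$ satisfy
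$$N\asymp m^2\pi_1(m)\quad\text{(FP)},\qquad \zeta\asymp\pi_4(m)/\pi_1(m)\quad\text{(FF)}.\tag{1}$$
Put $a=96/5$ for FP and $a=96/41$ for FF, and let $B_r=[-r,r]^2\cap\mathbb T$.

**Theorem 1.** *Fix $K>0$. Run either process in a finite set $G\supseteq B_{Km}$, or run FP in $G=\mathbb T$. Let $F$ be the final number of dead clusters that surround $0$ and are contained in $B_{Km}$. As $N\to\infty$ or $\zeta\to0$,*
$$\frac{F}{\log\log m}\longrightarrow\frac1{\log a}\qquad\text{in probability, uniformly in }G.$$

The scale in Lam and Nolin [LN] is $m_\infty=L(t_\infty)$. Here $t_\infty$ is the largest solution of $\frac2{\sqrt3}L(t)^2\theta(t)=N$ for FP, and of $\frac2{\sqrt3}L(t)^2\theta(t)(t-t_c)=1/\zeta$ for FF, where $L$ is the correlation length and $\theta$ the percolation probability. By Kesten's relations, recalled in (P3) below, $m_\infty$ satisfies (1). Also, $\log\log m$ differs from $\log\log N$, or from $\log\log(1/\zeta)$, by $O(1)$. So $G=B_{Km}$ gives the two main results of [LN], Theorems 1.1 and 1.4, and $G=\mathbb T$ gives its Corollary 1.2.

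### The previous proof

I know of no proof other than that of [LN], which has three substantial components.

1. It localizes the process in a random domain of controlled shape. For FP this uses the stopping sets of van den Berg, Kiss and Nolin [BKN]. For FF it uses a new exploration procedure.
2. It follows the inner and outer radii of successive islands together, and shows that their scales stay separated for $\log\log m$ steps.
3. For FF, it uses and extends the theory of percolation with heavy-tailed impurities of van den Berg and Nolin [BN2]. This comprises a stochastic domination, stability of four-arm, one-arm and crossing probabilities, stretched exponential decay, and concentration of the largest cluster.

### What is new

The contribution of this paper is the proof, which rests on two observations.

* **The two bounds on $F$ can be proved separately.** The upper bound needs only the outer radii of islands, and follows from a first-moment count that also covers the top scale $Km$ (Section 4). The lower bound finds a dead cluster in each of a sequence of deterministic windows, whatever happens outside (Section 5). This removes components 1 and 2.
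* **Small fires are controlled by one recursion.** If they destroy a connection, we take a minimal set of sites that does so. Each of its sites is pivotal. This gives the inequality (9), which replaces component 3.

Several ideas are borrowed. The map from one scale to the next comes from [BN1, BN2]. Bounding a fire by a cluster of the birth process, and the role of the exponent $55/48$, come from [BN2]. Measuring scales relative to $m$, and protecting an open circuit by a closed one, appear in [LN]. Proving stability through pivotal sites goes back to [K] and [GPS]. The moment bounds on volumes are of the kind used in [BCKS].

## 2. Percolation estimates

Constants $c,C>0$ may change from line to line, and may depend on $K$ and on the constants in (1). We always take $m$ large.

Let $D(z,r)$ be the set of sites within Euclidean distance $r$ of $z$, and let $A(z;r,R)=D(z,R)\setminus D(z,r)$. We omit $z$ when $z=0$. A *circuit in* an annulus must go around its centre. A *crossing* is a path in the annulus from a neighbour of $D(z,r)$ to a neighbour of $D(z,R)^c$. The annulus has *four arms* if it has four crossings that are alternately open and closed in cyclic order.

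A site $z$ has *four arms of length $r$* if $A(z;0,r)$ has four arms. At time $t_c$ this has probability $\pi_4(r)$. It has a *$t$-arm of length $r$* if a $t$-open path in $D(z,r)$ joins $z$ to a neighbour of $D(z,r)^c$. We call this probability $\theta_t(r)$, so that $\pi_1=\theta_{t_c}$ and $\theta(t)=\lim_r\theta_t(r)$.

For $1\le r\le R$, write $X\approx(r/R)^\beta$ if, for every $\delta>0$,
$$c_\delta(r/R)^{\beta+\delta}\le X\le C_\delta(r/R)^{\beta-\delta}.$$
Let $L(t)\ge1$ be Kesten's correlation length, with $L(t_c)=\infty$, and set $\varepsilon(r)=1/(r^2\pi_4(r))$.

Besides planar duality and the Harris inequality, we use the following classical facts. They hold for $t\in[0,1]$ and $1\le r\le R$. Passing from boxes to discs only changes constants.

* **(P1) Russo–Seymour–Welsh** [K, N]. If $C\le r\le L(t)$, then $A(2r/3,5r/6)$ contains a $t$-open circuit with probability at least $c$. The same holds for $t$-closed circuits.
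* **(P2) Exponential decay** [N]. For $t>t_c$, the probability that a $t$-closed path of diameter at least $r$ meets $D(r)$ is at most $Ce^{-cr/L(t)}$. For $t<t_c$ the same holds for $t$-open paths.
* **(P3) Kesten's relations** [K, N]. If $R\le L(t)$, then $\theta_t(R)\asymp\pi_1(R)$, and $A(r,R)$ has four arms at time $t$ with probability at most $C\pi_4(R)/\pi_4(r)$. Moreover $|t-t_c|\asymp\varepsilon(L(t))$ for $t\ne t_c$, and $\theta(t)\asymp\pi_1(L(t))$ for $t>t_c$.
* **(P4) Arm exponents** [LSW, SW]. We have $\pi_1(R)/\pi_1(r)\approx(r/R)^{5/48}$ and $\pi_4(R)/\pi_4(r)\approx(r/R)^{5/4}$. See [BN2, Section 2] for this uniform form.

We record some routine consequences. First, $\varepsilon(R)/\varepsilon(r)\approx(r/R)^{3/4}$. So if $\ell$ is large and $t$ is $t_c+\varepsilon(\ell)$ or $t_c+2\varepsilon(\ell)$, then
$$L(t)\asymp\ell,\qquad\theta(t)\asymp\pi_1(\ell).\tag{2}$$

Define
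$$q(r)=\pi_1(r)/N\quad\text{(FP)},\qquad q(r)=\zeta\,\varepsilon(r)\,\pi_1(r)\quad\text{(FF)}.$$
Let $b=2/a$, which is $5/48$ for FP and $41/48$ for FF. By (1) and (P4),
$$m^2q(m)\asymp1,\qquad q(R)/q(r)\approx(r/R)^b.\tag{3}$$
Since $2-b\ge55/48>9/8$,
$$r^2q(r)\le C(r/m)^{9/8}\qquad(1\le r\le m).\tag{4}$$
In particular $\zeta\le Cm^{-9/8}$ in FF.

As a guide, an island of radius $R$ should be followed by one of radius $\ell$, where $R^2q(\ell)$ is about 1. By (3), this multiplies $\log(m/R)$ by $a$.

**One arm.** For $t\in[t_c,1]$, (P3) and (P4) give
$$\theta_t(r)\asymp\pi_1(r\wedge L(t)),\qquad\theta_t(r)\le C(R/r)^{1/2}\theta_t(R).\tag{5}$$
Disjoint discs are independent. Hence, for $n\ge L(t)$,
$$\sum_{v\in D(2n)}\mathbb P\big(0\text{ and }v\text{ have $t$-arms of length }|v|/3\big)\le\sum_{v\in D(2n)}\frac{Cn\,\theta(t)^2}{1+|v|}\le Cn^2\theta(t)^2.\tag{6}$$
The event in (6) occurs whenever $0$ and $v$ are joined by a $t$-open path.

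**Four arms.** For all $t\in[0,1]$,
$$\mathbb P\big(A(r,R)\text{ has four arms at time }t\big)\le Cr/R.\tag{7}$$
For $R\le L(t)$ this follows from (P3) and (P4). Otherwise we may assume $R\ge10r$. By (P2), $A(R/2,R)$ has crossings of both colours with probability at most $CL(t)/R$. If $r<L(t)/2$, the annulus $A(r,L(t)/2)$ contributes a further independent factor $Cr/L(t)$.

**Closed circuits.** For $t\in(t_c,1]$,
$$\mathbb P\big(\text{a $t$-closed circuit of diameter}\ge r\text{ surrounds a site of }D(R)\big)\le C(R/r)^2e^{-cr/L(t)}.\tag{8}$$
We may assume $r\ge L(t)$. Such a circuit with diameter in $[2^jr,2^{j+1}r)$ meets one of $C(R/r)^2$ fixed discs of radius $2^jr$. Now sum (P2) over $j\ge0$. We use (8) together with the fact that a finite open cluster is surrounded by a closed circuit.

## 3. Small fires do not destroy connections

This section concerns FF, and only sparks at times in $[0,1]$.

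The *scar* of a spark $(w,s)$ is the $s$-open cluster of $w$ in $\mathbb T$, which is empty if $w$ is $s$-closed. It contains everything the spark burns. The *reach* of the spark, or of its scar, is the least $r\in[1,\infty]$ such that the scar lies in $D(w,r)$.

Fix $t\in[t_c,1]$. Let $\omega$ be the configuration of $t$-open sites, and let $\omega^S$ be $\omega$ with the sites of $S$ closed.

**Lemma 2.** *Let $r\ge1$, and let $X$ count the sparks at $w$ with finite reach at least $r$. Then $\mathbb EX\le Cq(r)$. More generally, $\mathbb E[X\mathbf 1_H]\le Cq(r)\mathbb P(H)$ for every increasing event $H$ determined by $\omega$ outside $D(w,r)$.*

*Proof.* Sparks are independent of births, so the claim is clear for $r\le10$. Let $r>10$. If $(w,s)$ is counted, then $w$ has an $s$-arm of length $r$ and is surrounded by an $s$-closed circuit of diameter at least $r$. Let $\sigma_s$ be the probability of the circuit event. By the Harris inequality for the birth times, and independence,
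$$\mathbb E[X\mathbf 1_H]\le\zeta\,\mathbb P(H)\int_0^1\theta_s(r)\sigma_s\,ds.$$
For $s<t_c$, (P2) gives $\theta_s(r)\le C\pi_1(r/2)e^{-cr/L(s)}$. For $s>t_c$, (5) and (P4) give $\theta_s(r)\le C\pi_1(r)(1+r/L(s))$, and (8) gives $\sigma_s\le Ce^{-cr/L(s)}$. In both cases the integrand is at most $C\pi_1(r)e^{-cr/L(s)}$.

For $k\ge1$, the times with $r/L(s)\le k$ satisfy $|s-t_c|\le Ck\varepsilon(r)$, by (P3) and (P4). So the integral is at most $C\pi_1(r)\varepsilon(r)\sum_{k\ge1}ke^{-ck}$. ∎

Call a site $u$ **$r$-fragile** if there is a set of sites $S\ni u$ such that

* $S\cap D(u,3r)$ is covered by scars of reach less than $r$, and
* in $\omega^S$, every site of $S\cap D(u,2r)$ has four arms of length $r$.

Only $S\cap D(u,3r)$ matters, and the relevant sparks lie in $D(u,4r)$. So for $r\ge1$ the property depends only on the births and sparks in $D(u,6r)$.

**Lemma 3.** *For $1\le r\le m$, the probability $f(r)$ that $D(r)$ contains an $r$-fragile site is at most $C(r/m)^{9/8}$.*

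*Proof.* Let $R=\lambda r$ with $\lambda\ge100$. Cover $D(2R)$ by $C\lambda^2$ discs of radius $r$ centred at sites. Suppose that $u\in D(R)$ is $R$-fragile, with set $S$, and let $D(y,r)$ be a covering disc containing $u$.

By Lemma 2 and (4), the probability that some spark in $D(5R)$ has reach in $[r,R)$ is at most $C\lambda^2(r/m)^{9/8}$. Suppose there is no such spark. Then every site of $S\cap D(u,R)$, including $u$, is $r$-fragile with the same set $S$. There are two cases.

* *$S$ meets $A(y;15r,R/2)$.* Then a second covering disc $D(y',r)$, with $|y-y'|>14r$, contains an $r$-fragile site. For given $y,y'$ the two events are independent, so their joint probability is $f(r)^2$.
* *$S$ misses $A(y;15r,R/2)$.* Then $\omega^S=\omega$ on this annulus, so the arms of $u$ give it four arms in $\omega$. For given $y$, this event is independent of fragility in $D(y,r)$, and has probability at most $C/\lambda$ by (7).

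Summing over $y$ and $y'$ gives, with $C_0$ independent of $\lambda$,
$$f(\lambda r)\le C_0\Big(\lambda^2(r/m)^{9/8}+\lambda^4f(r)^2+\lambda f(r)\Big).\tag{9}$$

Fix $\lambda$ with $\lambda^{1/8}\ge3C_0$. For $r\le\lambda$, an $r$-fragile site in $D(r)$ requires a spark in $D(2\lambda)$. Since $\zeta\le Cm^{-9/8}$, there is a constant $C_1\ge\lambda$ with $f(r)\le C_1(r/m)^{9/8}$ for $1\le r\le\lambda$.

Choose $c_1\in(0,1)$ with $C_1\lambda^3c_1^{9/8}\le1$. If the bound holds at some $r\le c_1m$, then $\lambda^3f(r)\le1$, and (9) gives
$$f(\lambda r)\le3C_0C_1\lambda(r/m)^{9/8}\le C_1(\lambda r/m)^{9/8}.$$
By induction the bound holds up to $c_1m$. Beyond that the lemma is trivial. ∎

Let $U(z,R)$ be the union of the finite scars of the sparks in $D(z,R)$. It is almost surely a finite set.

**Proposition 4.** *Let $z$ be a site, $1\le R\le m$, and $U=U(z,R)$.*

*(a) With probability at least $1-C(R/m)^{9/8}$, the following holds for every $n$. If $A(z;2n/3,5n/6)$ contains a $t$-open circuit, then $A(z;n/2,n)$ contains one that avoids $U$.*

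*(b) The probability that there is an infinite $t$-open path from $z$, but none avoiding $U$, is at most $C(R/m)^{9/8}\theta_t(R)$.*

*Proof.* Let $\Sigma$ be the event that $D(z,40)$ contains a spark, or that for some $r\in\{1,2,4,\dots\}$ with $r\le R$,

* $A(z;15r,30r)$ contains an $r$-fragile site, or
* $A(z;40r,80r)$ contains a spark of finite reach at least $r$.

By Lemmas 2 and 3, the two events at scale $r$ have probability at most $C(r/m)^{9/8}$. Requiring in addition a $t$-arm of length $r$ from $z$ multiplies this bound by $\theta_t(r)$. For the first event this is independence, and for the second it is Lemma 2. A spark in $D(z,40)$ has probability at most $C\zeta$, which is absorbed in the term $r=1$.

Summing over $r$, and using (5) in the second sum,
$$\mathbb P(\Sigma)\le C(R/m)^{9/8},\qquad\mathbb P(\Sigma,\ z\leftrightarrow\infty\text{ in }\omega)\le C(R/m)^{9/8}\theta_t(R).$$
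It remains to show that a failure in (a) or (b) implies $\Sigma$.

Let $E$ be the event that $A(z;n/2,n)$ contains an open circuit in case (a), and the event $z\leftrightarrow\infty$ in case (b). In a failure, $E$ holds in $\omega$ but not in $\omega^U$. Take a **minimal** set $S\subseteq U$ such that $E$ fails in $\omega^S$. Every site of $S$ is then pivotal for $E$ in $\omega^S$.

Pick $u\in S$. In case (a), pick it on the given circuit in $A(z;2n/3,5n/6)$, which $S$ must meet.

Suppose that $\Sigma$ does not occur. Then each scar forming $U$, sparked at $w$ say, has reach less than $|w-z|/40$. If it contains a site $y$, its reach is therefore less than $|y-z|/39$. Reaches are at least 1, so $39<|u-z|\le2R$. Choose a power of two $r\in[1,R]$ with $15r<|u-z|\le30r$. Then $S\cap D(u,3r)$ is covered by scars of reach less than $33r/39<r$.

Let $v\in S\cap D(u,2r)$. In case (a) we have $3r<n/6$, so $D(v,r)\subseteq A(z;n/2,n)$. In case (b) we have $z\notin D(v,r)$. In both cases, by duality, the pivotal site $v$ has four arms of length $r$ in $\omega^S$. So $u$ is $r$-fragile and $\Sigma$ occurs, a contradiction. ∎

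## 4. Islands shrink quickly

We now treat both models.

Surrounding clusters are nested. Indeed, let $\mathcal C,\mathcal C'$ be two of them, with islands $\Lambda,\Lambda'$. If $\mathcal C'$ meets $\Lambda$, it lies in $\Lambda$. It then misses the infinite connected set $\mathbb T\setminus\Lambda$, so $\mathcal C'\cup\Lambda'\subseteq\Lambda$. Otherwise it misses the connected set $\mathcal C\cup\Lambda\ni0$, so $\mathcal C\cup\Lambda\subseteq\Lambda'$.

We can therefore list the clusters counted by $F$ as $\mathcal C_1,\dots,\mathcal C_F$, with islands satisfying
$$\mathcal C_{i+1}\cup\Lambda_{i+1}\subseteq\Lambda_i\subseteq B_{Km}.$$
Every neighbour of a site of $\Lambda_i$ lies in $\mathcal C_i\cup\Lambda_i$.

**Proposition 5.** *Let $\sqrt m\le n\le m/3$, $1\le R\le2Km$ and $\ell=n/\log^2(m/n)$. Let $Y$ be the number of indices $i$ with $\mathcal C_i\subseteq D(R)$ and $\Lambda_i\not\subseteq D(n)$. For every $y>0$,*
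$$\mathbb P(Y\ge y)\le C(n/m)^{1/8}+CR^2q(\ell)/y.$$

*Proof.* Let $t=t_c+\varepsilon(\ell)$.

*A chain of circuits.* Take the sites $z_j=j\lceil2n/3\rceil$ on the horizontal axis, from $z_0=0$ to the first one outside $D(R)$. We ask that each $A(z_j;n/2,n)$ contain a $t$-open circuit. In FF we also ask that this circuit avoid $U(z_j,2n)$, and hence every scar of reach less than $n$. By (P2) and Proposition 4(a), this fails with probability at most
$$C\,\frac mn\Big(e^{-c\log^2(m/n)}+(n/m)^{9/8}\Big)\le C(n/m)^{1/8}.$$
Consecutive circuits intersect, since their interiors overlap and neither can enclose the other. So their union $\Gamma$ is connected, contains a circuit around $0$ in $D(n)$, and leaves $D(R)$.

*Charging islands to early deaths.* In FP, let $W$ be the number of clusters contained in $D(R)$ and frozen by time $t$. In FF, let $W$ be the number of sparks in $D(R)\times[0,t]$ of reach at least $n$, possibly infinite. We claim that $Y\le3W$ whenever $\Gamma$ exists.

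Let $i$ be counted by $Y$. The island $\Lambda_i\subseteq D(R)$ meets the circuit around $0$, and $\Gamma$ leaves $D(R)$. So $\Gamma$ contains neighbours $u\in\Lambda_i$ and $u'\in\mathcal C_i$, both born by time $t$.

* In FP, $u$ is never occupied. So it was blocked by a cluster $\mathcal E_i$ frozen by time $t$.
* In FF, $u$ and $u'$ do not burn together, so they are not both occupied at time $t$. One of them lies in a cluster $\mathcal E_i$ burnt by time $t$. Since $\mathcal E_i$ meets $\Gamma$, its spark has reach at least $n$.

In both cases $\mathcal E_i$ contains $u$ or a neighbour of $u$. Hence $\mathcal E_i\subseteq\mathcal C_i\cup\Lambda_i\subseteq D(R)$, and it contributes to $W$. It comes within two steps of $\mathcal C_i$, so it is not contained in $\Lambda_{i+2}$. On the other hand, $\mathcal E_j\subseteq\Lambda_{i+2}$ for $j\ge i+3$. So each cluster is charged at most three times, which proves the claim.

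*First moment.* In FF, Lemma 2, (2) and (3) give
$$\mathbb EW\le CR^2\big(q(n)+\zeta(t-t_c)\theta(t)\big)\le CR^2q(\ell).$$
In FP, let $Q$ be the $t$-open cluster of $0$ and write $L=L(t)$. By (5), (6) and (4),
$$\mathbb P(|Q|\ge N)\le\theta_t(L)+\frac{\mathbb E|Q\cap D(L)|}N\le C\pi_1(\ell)\big(1+\ell^2q(\ell)\big)\le C\pi_1(\ell).$$
Frozen clusters are disjoint and have at least $N$ sites. So $\mathbb EW\le|D(R)|\,\mathbb P(|Q|\ge N)/N\le CR^2q(\ell)$. Markov's inequality finishes the proof. ∎

## 5. Every wide window contains an island

**Proposition 6.** *Let $\sqrt m\le\ell\le R\le m/3$ and $M=\log(m/R)$. Suppose that $R^2q(\ell)\ge M^5$. With probability at least $1-CM^{-c}$, some dead cluster has an island $\Lambda$ with*
$$D(\ell/M)\subseteq\Lambda\subsetneq D(R).$$

*Proof.* We may assume that $M$ is large, so $D(R)\subseteq G$. Increasing $\ell$ strengthens the conclusion, so by (3) and (4) we may assume $R^2q(\ell)\asymp M^5$. The same estimates then give $R/\ell\ge cq(\ell)/q(R)\ge ce^M$. Put
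$$\rho=R/M^2,\qquad n=R/M^6,$$
$$t^-=t_c+\varepsilon(R/M^7),\qquad t=t_c+\varepsilon(\ell),\qquad t^+=t_c+2\varepsilon(\ell).$$
Then $t^-<t<t^+\le1$ and $L(t)\le n$. Each of the following events has probability at least $1-CM^{-c}$.

**(E1)** *There is a $t_c$-closed circuit in $A(R/M,R)$, a $t_c$-open circuit $\gamma$ in $A(\rho,R/M)$, and a $t^+$-closed circuit in $A(\ell/M,\ell)$. In FF, $\gamma$ avoids $U=U(0,R)$.*

Each of the three annuli contains $c\log M$ disjoint annuli $A(r/2,r)$ with $r$ in the range of (P1). For the last assertion, apply Proposition 4(a) at time $t_c$.

**(E2)** *For all $s\ge t^-$, every finite $s$-open cluster meeting $D(R)$ has diameter less than $n/2$.*

Such a cluster is surrounded by a $t^-$-closed circuit. So (8) bounds the failure probability by $CM^{12}e^{-cM}$.

**(E3)** *At least $c\rho^2\pi_1(\ell)$ sites of $D(\rho)$ lie in an infinite $t$-open cluster.*

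Let $Z$ count the sites of $D(\rho)$ with a $t$-arm of length $n$. On (E2), their clusters are infinite. We have $\mathbb EZ\ge c\rho^2\theta(t)$. Arm events at distance greater than $2n$ are independent, so $\operatorname{Var}Z\le C\rho^2n^2\theta(t)^2$ by (6). By Chebyshev's inequality, $Z\ge\frac12\mathbb EZ$ with probability at least $1-CM^{-8}$.

Assume (E1)–(E3), and let $I\supseteq D(\rho)$ be the set of sites strictly inside $\gamma$. We show that, outside a further event of probability $CM^{-c}$, the circuit $\gamma$ lies in a cluster that dies by time $t^+$. This suffices. That cluster is $t^+$-open, so it cannot cross the innermost circuit of (E1). Its island therefore contains $D(\ell/M)$ and is contained in $I$.

**Frozen percolation.** We require one more event.

**(E4)** *For all $s\le t$, every $s$-open cluster contained in $D(R)$ has fewer than $N$ sites.*

A counterexample with $s\le t^-$ gives $N^2$ ordered pairs in $D(R)$ that are connected at time $t^-$. On (E2), a counterexample with $s>t^-$ gives $N^2$ ordered pairs in $D(R)$, at distance at most $n$, that are connected at time $t$. By (6) and Markov's inequality, these have total probability at most
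$$CR^4q(R/M^7)^2+CR^2n^2q(\ell)^2\le CM^{14}e^{-2M}+CM^{-2}.$$

By (E1) and (E4), the $t_c$-open cluster of $\gamma$ has fewer than $N$ sites. So no site of $\gamma$ is blocked, and all of $\gamma$ is occupied at time $t_c$.

Suppose that $\gamma$ is not frozen by time $t$. Until then, each frozen cluster lies in $I$ or outside $\gamma$, and those outside block nothing in $I$. If a cluster froze in $I$ by time $t$, the first one, freezing at time $s$ say, would have no blocked neighbour at that time. It would be an entire $s$-open cluster, contrary to (E4). So nothing in $I$ is blocked by time $t$.

All the sites in (E3) then belong to the occupied cluster of $\gamma$. There are at least $c\rho^2q(\ell)N\ge cMN>N$ of them, a contradiction.

**Forest fire.** We require two more events.

**(E5)** *Some spark in $D(\rho)\times[0,t^+]$ has an infinite scar.*

Given the births, the sites in (E3) receive no spark during $(t,t^+]$ with probability at most $e^{-c\rho^2q(\ell)}\le e^{-cM}$.

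**(E6)** *For every spark $(v,s)\in D(R)\times[0,t^+]$ with an infinite scar, there is an infinite $s$-open path from $v$ that avoids $U$.*

Such a spark has $s>t_c$, and adding it does not change $U\subseteq U(v,2R)$. By the Mecke formula for Poisson processes and Proposition 4(b), the expected number of exceptions is at most
$$C\zeta R^2\int_{t_c}^{t^+}(R/m)^{9/8}\theta_s(2R)\,ds\le Ce^{-M}R^2q(\ell)\le CM^5e^{-M}.$$

If a fire touched $\gamma$ by time $t_c$, its scar would lie inside the outermost circuit of (E1), and hence in $U$. But $\gamma$ avoids $U$. So all of $\gamma$ is occupied at time $t_c$, and it can only burn as a whole.

Let $(v,s)$ be the first spark in $I$ with an infinite scar. By (E5), $t_c<s\le t^+$. Suppose that $\gamma$ has not burnt before time $s$. Every earlier fire that meets $I$ then lies in $I$, so its spark is in $I$ and has a finite scar. Thus all burnt sites of $I$ belong to $U$. The path in (E6), up to its first visit to $\gamma$, is therefore occupied when the spark $(v,s)$ arrives. This spark burns $\gamma$. ∎

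## 6. Proof of Theorem 1

Fix $\alpha>1$, on which constants may now depend. Set
$$x_0=\tfrac12\log\log\log m,\qquad x_k=\alpha^kx_0,\qquad R_k=me^{-x_k}.$$
Let $J$ be the first index with $R_J\le\sqrt m$. Then $J=(1+o(1))\log\log m/\log\alpha$.

**Lower bound.** Take $\alpha>a$. For $0\le k\le J-2$, apply Proposition 6 with $R=R_k$, $M=x_k$ and $\ell=x_kR_{k+1}$. Its hypothesis holds because $\alpha b>2$ and, by (3),
$$R^2q(\ell)=e^{(\alpha b-2+o(1))x_k}.$$
The failure probabilities sum to at most $Cx_0^{-c}=o(1)$. We obtain $J-1$ distinct surrounding clusters. All but the outermost lie in $D(R_0)\subseteq B_{Km}$. So $F\ge J-2$ with probability tending to one.

**Upper bound.** Take $\alpha<a$, and choose $b'\in(b,1)$ with $\alpha b'<2$. By (3), the quantity $q(\ell)$ in Proposition 5 is at most $Cm^{-2}(m/n)^{b'}$. The following three statements hold with probability tending to one.

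1. *Fewer than $e^{x_0}$ of the islands $\Lambda_i$ are not contained in $D(R_0)$.* Apply Proposition 5 with $R=2Km$, $n=R_0$ and $y=e^{x_0}$. The failure probability is at most $Ce^{-x_0/8}+Ce^{-(1-b')x_0}$.

2. *For all $k<J$ and $i<F$, if $\Lambda_i\subseteq D(R_k)$ then $\Lambda_{i+1}\subseteq D(R_{k+1}\vee\sqrt m)$.* Apply Proposition 5 with $R=R_k$, $n=R_{k+1}\vee\sqrt m$ and $y=1$, recalling that $\mathcal C_{i+1}\subseteq\Lambda_i$. The failure probability is at most $C\sum_k(e^{-x_k/8}+e^{-(2-\alpha b')x_k})=o(1)$.

3. *An island contained in $D(\sqrt m)$ contains at most one dead cluster.* In FP, this holds because $|D(\sqrt m)|\le Cm<N$. In FF, by time $2\log m$ all sites of $D(\sqrt m)$ are born and none has received a spark, except with probability $Cm(m^{-2}+\zeta\log m)=o(1)$. Any fire that meets an island lies in it, and so starts in it. The whole island is therefore occupied at time $2\log m$, and burns as one cluster.

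Together these give $F\le\lceil e^{x_0}\rceil+J+1$, and $e^{x_0}=\sqrt{\log\log m}$.

Letting $\alpha\to a$ in the two bounds proves the theorem. None of the estimates depends on $G$. ∎
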